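\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\usepackage{mathrsfs}
\usepackage[bookmarks=true]{hyperref}
\hypersetup{colorlinks=true}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}

\newcommand{\Aut}[1]{\operatorname{Aut}(#1)}
\newcommand{\Sym}[1]{\operatorname{Sym}(#1)}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Field}[1]{\mathbb{F}_{#1}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\emptyword}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Branch local isomorphism types of simple groups]{The branch local isomorphism types of compactly generated simple groups}
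\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The class $\mathscr{S}$ of non-discrete, compactly generated, topologically simple, totally disconnected locally compact groups was recently shown to have $2^{\aleph_0}$ local isomorphism classes. Which profinite groups do these classes contain? We answer this question for branch groups. A profinite branch group is locally isomorphic to a group in $\mathscr{S}$ if and only if it is commensurable with a proper direct power of itself. To such a group we attach a canonical finite set of profinite groups, which determines its local isomorphism class up to finitely many possibilities. Finally, we show that $2^{\aleph_0}$ classes arise, even from finitely generated just infinite groups. Only countably many branch classes were known before.
\end{abstract}
\maketitle

\section{Introduction}

A connected locally compact group is studied through its Lie algebra. For a totally disconnected locally compact group (a \emph{tdlc} group), the nearest substitute is the family of its compact open subgroups. These are profinite, and any two of them are \emph{commensurable}, that is, they have isomorphic open subgroups. Two tdlc groups are \emph{locally isomorphic} when their compact open subgroups are commensurable.

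Decomposition theorems such as those of Pierre-Emmanuel Caprace and Nicolas Monod~\cite{CM11} direct attention to the class $\mathscr{S}$ of non-discrete, compactly generated, topologically simple tdlc groups. Simon Smith~\cite{Smi17} showed that $\mathscr{S}$ has $2^{\aleph_0}$ isomorphism classes. Castellano et al.~\cite{C+26} have now shown that it has $2^{\aleph_0}$ local isomorphism classes, answering Problem~19.22 of the Kourovka Notebook. Their compact open subgroups are infinitely iterated wreath products of infinite groups, and the parameter that tells them apart is stored in infinite normal sections. One might therefore still hope for a short list among the profinite groups that are \emph{just infinite}, meaning infinite with every non-trivial closed normal subgroup open.

By the work of John Wilson and Rostislav Grigorchuk~\cite{Wil00,Gri00}, a just infinite profinite group is either a branch group or virtually a finite power of a hereditarily just infinite group. Several branch groups are known to be open in groups in $\mathscr{S}$. They include the automorphism groups of regular rooted trees~\cite{Kap99}, other iterated wreath products~\cite{CDM11}, and the profinite completion of the first Grigorchuk group~\cite{Roe02,BEW11}. Alejandra Garrido and Colin Reid~\cite{GR25} placed these examples in a general theory. They proved that a profinite branch group is locally isomorphic to a locally decomposable group in $\mathscr{S}$ exactly when it is locally isomorphic to some compactly generated expansive group without non-trivial discrete normal subgroups. They also pointed out that only countably many local isomorphism classes of this kind were known. This leaves the following question.

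\begin{quote}
{\it Which profinite branch groups are locally isomorphic to groups in $\mathscr{S}$, how can they be told apart, and how many are there?}
\end{quote}

We answer all three parts, beginning with the last. Our first result strengthens the main theorem of~\cite{C+26}, and its proof is independent of that paper.

\begin{thmABC}\label{thm:count}
There are $2^{\aleph_0}$ non-discrete, compactly generated, abstractly simple tdlc groups, no two of them locally isomorphic, each of which has an open subgroup that is a topologically finitely generated, just infinite, profinite branch group.
\end{thmABC}

The second result is a criterion that can be read off from the profinite group, with no reference to an ambient group.

\begin{thmABC}\label{thm:criterion}
For a profinite branch group $U$ acting on a rooted tree, the following are equivalent.
\begin{enumerate}
\item\label{i:S} $U$ is locally isomorphic to a group in $\mathscr{S}$.
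\item\label{i:env} $U$ is locally isomorphic to a compactly generated tdlc group that has no compact open normal subgroup.
\item\label{i:power} $U$ is commensurable with $U^{k}$ for some $k \geq 2$.
\item\label{i:rist} There are two vertices on different levels whose rigid stabilizers in $U$ are isomorphic.
\end{enumerate}
\end{thmABC}

The equivalence of \ref{i:S} and \ref{i:env} sharpens the criterion of Garrido and Reid slightly. The substance of the theorem lies in \ref{i:power} and \ref{i:rist}. Property~\ref{i:power} has long been familiar in examples of branch groups; see~\cite{GW14}.

Call a profinite group $R$ a \emph{cell} of $U$ if some open normal subgroup of $U$ has blocks of imprimitivity in the boundary of the tree, of arbitrarily small diameter, whose rigid stabilizers in $U$ are isomorphic to~$R$.

\begin{thmABC}\label{thm:cells}
Let $U$ be a profinite branch group.
\begin{enumerate}
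\item\label{i:inv} Commensurable profinite branch groups have the same cells.
\item\label{i:fin} Up to isomorphism, $U$ has only finitely many cells. It has at least one if and only if it is locally isomorphic to a group in $\mathscr{S}$.
\item\label{i:det} For each cell $R$ of $U$ there is $e \geq 2$ such that every profinite branch group having $R$ as a cell is commensurable with one of $R, R^{2}, \dots, R^{e-1}$.
\end{enumerate}
\end{thmABC}

Thus, for branch groups, the local isomorphism problem in $\mathscr{S}$ reduces, up to a finite ambiguity, to the isomorphism problem for finitely many profinite groups. We do not settle the other half of the Wilson--Grigorchuk dichotomy. To our knowledge it remains open whether a non-algebraic group in $\mathscr{S}$ can have a hereditarily just infinite open subgroup.

The branch groups behind Theorem~\ref{thm:count} are defined by conditions on the parities of local permutations. This idea is taken from Nicolas Radu's groups~\cite{Rad17}, where the conditions have bounded range. Conditions of bounded range also define the closed self-similar regular branch groups~\cite{Sun07}, which is why there are only countably many of those. Our conditions involve all the ancestors of a vertex. This gives up self-similarity, but each group still contains a proper power of itself as an open subgroup. The simple groups are then obtained by adjoining a Higman--Thompson group, as in the constructions of Neretin and R\"over. Our use of contractions follows the dynamical approach of Caprace, Reid and Willis~\cite{CRW17}.

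\section{Preliminaries}\label{sec:prelim}

Groups act on the right, with $x^{h} = h^{-1}xh$ and $[x,y] = x^{-1}x^{y}$. Isomorphisms of topological groups are understood to be homeomorphisms. We write $U \sim U'$ when the profinite groups $U$ and $U'$ are commensurable.

\subsection{Branch groups}\label{sub:branch}

Let $\Tree$ be a rooted tree in which all vertices on a given level have the same finite number of children, this number being at least two. The boundary $\Omega$ of $\Tree$ is a Cantor set. The rays through a vertex $v$ of level $|v|$ form the \emph{cylinder}~$\Omega_{v}$. We give $\Omega$ the ultrametric in which $\Omega_{v}$ has diameter $2^{-|v|}$, and the probability measure $\mu$ in which the cylinders of each level have equal mass. Both are preserved by $\Aut{\Tree}$, whose topology is that of uniform convergence on~$\Omega$.

If $H$ is a group of homeomorphisms of $\Omega$ and $\alpha \subseteq \Omega$ is clopen, the \emph{rigid stabilizer} $H[\alpha]$ consists of the elements of $H$ that fix every point outside~$\alpha$. The rigid stabilizer of a vertex $v$ is $H[\Omega_{v}]$. A \emph{block} for $H$ is a non-empty clopen set that is equal to or disjoint from each of its $H$-translates.

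A closed subgroup $U \leq \Aut{\Tree}$ is a \emph{profinite branch group} if it is transitive on each level and $\prod_{|v|=n} U[\Omega_{v}]$ is open in $U$ for each~$n$. Such a group is transitive on $\Omega$, so each of its open subgroups has finitely many orbits, all of them clopen. If a clopen set $\alpha$ is partitioned into clopen sets $\alpha_{i}$, then $\prod_{i} U[\alpha_{i}]$ is open in $U[\alpha]$. It follows that the orbits in $\alpha$ of any open subgroup of $U[\alpha]$ are clopen, and in particular infinite.

Write $\St_{U}(n)$ for the kernel of the action of $U$ on level~$n$. An automorphism that moves a vertex $v$ moves every point of $\Omega_{v}$. Hence
\begin{equation}\label{eq:small}
U[\gamma] \leq \St_{U}(n) \quad \text{whenever the clopen set $\gamma$ contains no cylinder of level $n$.}
\end{equation}
In particular, when $\mu(\gamma)$ is small enough, $U[\gamma]$ lies in any prescribed open subgroup and its orbits have diameter below any prescribed positive bound.

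We shall need the classical double commutator trick.

\begin{lem}\label{lem:double}
Let $H$ and $N$ be groups of homeomorphisms of $\Omega$ such that $H$ normalizes~$N$. If $y \in N$ and $\delta$ is a clopen set with $\delta y \cap \delta = \emptyset$, then $N$ contains the commutator subgroup of $H[\delta]$.
\end{lem}

\begin{proof}
Let $a, b \in H[\delta]$. As $a^{y}$ is supported in $\delta y$, it commutes with $a$ and~$b$. Therefore $[a^{-1},b] = [[a,y],b] \in N$.
\end{proof}

\subsection{Commensurations}\label{sub:comm}

Let $U$ and $U'$ be profinite branch groups with boundaries $\Omega$ and $\Omega'$, and let $\alpha \subseteq \Omega$ and $\alpha' \subseteq \Omega'$ be non-empty clopen sets. We call a homeomorphism $h \colon \alpha \to \alpha'$ a \emph{commensuration} if $V^{h} = V'$ for some open subgroups $V \leq U[\alpha]$ and $V' \leq U'[\alpha']$. Conjugation by $h$ is then an isomorphism $V \to V'$. We say that $h$ is \emph{exact} if $U[\alpha]^{h} = U'[\alpha']$. When $U = U'$ we speak of a commensuration of~$U$.

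Inverses, composites and restrictions to clopen sets of commensurations are commensurations, and likewise for exact commensurations. Every element of $U$ is an exact commensuration. A homeomorphism obtained by piecing together finitely many commensurations is a commensuration, though it need not be exact.

Results like the next one go back to \cite{LN02,Roe02}; see also \cite{CRW17,GR25}. We include a proof of the form that we need.

\begin{lem}\label{lem:spatial}
Every isomorphism from an open subgroup $V$ of $U[\alpha]$ to an open subgroup $V'$ of $U'[\alpha']$ is conjugation by a commensuration $\alpha \to \alpha'$.
\end{lem}

\begin{proof}
We claim that the groups $V[\beta]$, for clopen $\beta \subseteq \alpha$, are precisely the centralizers in $V$ of the subgroups of $V$ with open normalizer.

Let $N \leq V$ have open normalizer $W$. The set $\sigma$ of points moved by $N$ is a union of $W$-orbits, so it is clopen, and $V[\alpha \setminus \sigma]$ centralizes~$N$. Suppose that $x \in V$ moves a point $\xi \in \sigma$. Choose $y \in N$ moving $\xi$, and a clopen neighbourhood $\delta \subseteq \alpha$ of $\xi$ that is disjoint from $\delta x$ and $\delta y$. The group $W[\delta]$ is non-abelian, since an element that moves a clopen set $\delta' \subseteq \delta$ off itself commutes with no non-trivial element of $W[\delta']$. By Lemma~\ref{lem:double}, $N$ has a non-trivial element supported in $\delta$, and $x$ does not commute with this element. So the centralizer of $N$ is $V[\alpha \setminus \sigma]$. Taking $N = V[\alpha \setminus \beta]$, for which $\sigma = \alpha \setminus \beta$, completes the proof of the claim.

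The set of points moved by $V[\beta]$ is $\beta$, and $V[\beta]^{x} = V[\beta x]$ for $x \in V$. Hence the ordered set of clopen subsets of $\alpha$, with its $V$-action, can be recovered from the topological group~$V$. An isomorphism $V \to V'$ therefore induces an equivariant isomorphism of Boolean algebras, and Stone duality yields the required homeomorphism.
\end{proof}

The following observation lets us replace commensurability by isomorphism. The smallness it requires is in measure, not in diameter.

\begin{lem}\label{lem:exact}
For each commensuration $h \colon \alpha \to \alpha'$ there is $\epsilon > 0$ such that $h$ is exact on every non-empty clopen set $\gamma \subseteq \alpha$ with $\mu(\gamma) < \epsilon$.
\end{lem}

\begin{proof}
Let $V^{h} = V'$ as in the definition, and choose $n$ such that $U[\alpha] \cap \St_{U}(n) \leq V$ and $U'[\alpha'] \cap \St_{U'}(n) \leq V'$. Take $\epsilon$ smaller than the measure of a level $n$ cylinder of $\Omega$, and smaller than $\mu(\omega h^{-1})$ for each level $n$ cylinder $\omega \subseteq \alpha'$. If $\mu(\gamma) < \epsilon$, then neither $\gamma$ nor $\gamma h$ contains a cylinder of level~$n$. By~\eqref{eq:small},
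\[
U[\gamma]^{h} = V[\gamma]^{h} = V'[\gamma h] = U'[\gamma h]. \qedhere
\]
\end{proof}

\subsection{Higman--Thompson groups}\label{sub:HT}

Let $d, r \geq 2$ and consider the space $\{1,\dots,r\} \times \{1,\dots,d\}^{\Nat}$. The \emph{cone} $C_{w}$ of a non-empty finite word $w$ is the set of sequences beginning with~$w$. The \emph{prefix replacement} $C_{w} \to C_{w'}$ is the map $wz \mapsto w'z$. The Higman--Thompson group $V_{d,r}$ consists of the homeomorphisms pieced together from finitely many prefix replacements. Higman~\cite{Hig74} proved that $V_{d,r}$ is finitely generated and that its commutator subgroup $\Gamma_{d,r}$ is simple and has index at most~$2$.

Thus $\Gamma_{d,r}$ is finitely generated and contains all squares. It also contains the alternating group on any five or more disjoint cones, permuted by prefix replacements. The complement of $C_{w}$ is a union of $r-1+(|w|-1)(d-1)$ disjoint cones, so after subdivision the complements of any two cones consist of equally many cones. Hence every prefix replacement extends to an element of~$V_{d,r}$.

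\section{Constructing a compactly generated simple tdlc group from a branch group with contractions}\label{sec:construct}

Throughout this section and the next, $U$ is a profinite branch group with boundary~$\Omega$.

Let $\gamma$ be a non-empty clopen set. We say that a non-empty clopen set $\delta \subseteq \gamma$ is \emph{small in}~$\gamma$ if it lies in a single orbit of $U[\gamma]$ and is disjoint from one of its $U[\gamma]$-translates. For large $n$, each orbit of $U[\gamma]$ in $\gamma$ is a union of at least two cylinders of level~$n$. So every non-empty clopen subset of $\gamma$ of sufficiently small diameter is small in~$\gamma$. A \emph{contraction} of $\gamma$ is an exact commensuration of $U$ from $\gamma$ onto a set that is small in~$\gamma$.

\begin{lem}\label{lem:shrink}
If $h_{1}, \dots, h_{n}$ are contractions of $\gamma$, then $\mu(\gamma h_{1} \cdots h_{n}) \leq 2^{-n}$. The diameter of $\gamma h_{1} \cdots h_{n}$ tends to $0$ as $n \to \infty$, uniformly in the choice of the contractions.
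\end{lem}

\begin{proof}
Put $g = h_{2} \cdots h_{n}$. Since $g$ is exact, $\gamma h_{1} g$ is small in $\gamma g$. As $U$ preserves $\mu$, this gives $\mu(\gamma h_{1} g) \leq \frac{1}{2}\mu(\gamma g)$, and the first assertion follows by induction. Moreover $\gamma h_{1} g$ lies in an orbit of $U[\gamma g]$, where $\mu(\gamma g) \leq 2^{1-n}$. The second assertion now follows from~\eqref{eq:small}.
\end{proof}

\begin{prop}\label{prop:simple}
Let $v$ be a vertex other than the root. Suppose that $\Omega_{v}$ is the disjoint union of the images of contractions $h_{1}, \dots, h_{d}$ of~$\Omega_{v}$. Then $B = \prod_{|u|=|v|} U[\Omega_{u}]$ is an open subgroup of a non-discrete, compactly generated, abstractly simple tdlc group.
\end{prop}

\begin{proof}
Note that $d \geq 2$. Let $r \geq 2$ be the number of vertices on the level of $v$, and choose $u_{1}, \dots, u_{r} \in U$ such that the sets $\Omega_{v}u_{i}$ partition~$\Omega$. For a word $w = i x_{1} \cdots x_{n}$ with $1 \leq i \leq r$ and $1 \leq x_{j} \leq d$, put
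\[
e_{w} = h_{x_{n}} \cdots h_{x_{1}} u_{i} \qquad \text{and} \qquad C_{w} = \Omega_{v} e_{w}.
\]
Then $C_{w}$ is the disjoint union of $C_{w1}, \dots, C_{wd}$, and the diameter of $C_{w}$ tends to $0$ as $|w| \to \infty$ by Lemma~\ref{lem:shrink}. We may therefore identify $\Omega$ with $\{1,\dots,r\} \times \{1,\dots,d\}^{\Nat}$ so that the sets $C_{w}$ become the cones. The map $e_{w}^{-1}e_{w'}$ sends $C_{wz}$ to $C_{w'z}$ for every finite word $z$, so it is the prefix replacement $C_{w} \to C_{w'}$. Hence all prefix replacements are exact commensurations, and all elements of $V_{d,r}$ are commensurations.

Write $\Gamma = \Gamma_{d,r}$, and let $S = \langle \Gamma, B \rangle$, a group of homeomorphisms of~$\Omega$. Each element of $S$ is a commensuration, so it induces an isomorphism between open subgroups of~$B$. Consequently $S$ has a group topology in which the profinite group $B$ is open. In this topology $S$ is a non-discrete tdlc group, and it is compactly generated because $\Gamma$ is finitely generated.

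Let $N$ be a non-trivial normal subgroup of $S$, not assumed closed. Some element of $N$ moves a cone $C$ off itself. As $\Gamma[C]$ is non-abelian, Lemma~\ref{lem:double} gives $N \cap \Gamma \neq 1$, and so $\Gamma \leq N$. It remains to show that $N$ contains each $b \in U[C_{i}]$, for $1 \leq i \leq r$. We use an infinite product in the manner of Anderson~\cite{And58}.

For $x = 1, 2$, let $t_{x} \in \Gamma$ be the square of an element of $V_{d,r}$ that extends the prefix replacement $C_{i} \to C_{ix}$. Then $t_{x}$ extends the prefix replacement $C_{i} \to C_{ixx}$. For $n \geq 0$, exactness shows that the conjugate $c_{n}$ of $b$ by $t_{2}t_{1}^{n}$ lies in $U[C_{i1^{2n}22}]$. These cones are pairwise disjoint and their measures tend to $0$, so $z = \prod_{n \geq 0} c_{n}$ converges in $U[C_{i}]$. We have $z^{t_{1}} = \prod_{n \geq 1} c_{n}$, whence
\[
c_{0} = z (z^{t_{1}})^{-1} = (z t_{1}^{-1} z^{-1})\, t_{1} \in N.
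\]
Thus $b \in N$, and $N = S$.
\end{proof}

\section{Finding contractions in a branch group}\label{sec:find}

\subsection{From a change of measure to a contraction}

A commensuration $h$ of $U$ \emph{preserves measure} if $\mu(\gamma h) = \mu(\gamma)$ for every clopen subset $\gamma$ of its domain.

\begin{lem}\label{lem:envelope}
Suppose that every commensuration of $U$ preserves measure. Then every compactly generated tdlc group $G$ that is locally isomorphic to $U$ has a compact open normal subgroup.
\end{lem}

\begin{proof}
Identify an open subgroup $V$ of $U$ with an open subgroup of $G$, and choose a finite set $\Sigma = \Sigma^{-1}$ that generates $G$ together with~$V$. For $s \in \Sigma$, Lemma~\ref{lem:spatial} shows that conjugation by $s$ agrees on $V \cap sVs^{-1}$ with conjugation by a commensuration $h_{s} \colon \Omega \to \Omega$. By~\eqref{eq:small}, there is $\epsilon > 0$ such that $U[\gamma]$ lies in $V$ and in each $sVs^{-1}$ whenever $\mu(\gamma) < \epsilon$.

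Let $N$ be generated by the groups $U[\gamma]$ with $\mu(\gamma) < \epsilon$. It contains the rigid stabilizers of all vertices on a sufficiently deep level, so it is a compact open subgroup of~$V$. It is normalized by~$V$. For $s \in \Sigma$ and $\mu(\gamma) < \epsilon$ we have $U[\gamma]^{s} \leq U[\gamma h_{s}] \leq N$, since $h_{s}$ preserves measure. Hence $N$ is normal in~$G$.
\end{proof}

\begin{lem}\label{lem:power}
If some commensuration of $U$ does not preserve measure, then $U \sim U^{k}$ for some $k \geq 2$.
\end{lem}

\begin{proof}
After restricting and possibly inverting, we have a commensuration $\alpha \to \beta$ with $\mu(\alpha) > \mu(\beta)$. Choose $n$ such that $\alpha$ and $\beta$ are unions of $a$ and $b$ cylinders of level $n$, respectively. Let $m$ be the number of vertices of level $n$, so that $m \geq a > b$, and let $Q$ be the rigid stabilizer of one of them. Then $U \sim Q^{m}$ and $Q^{a} \sim U[\alpha] \sim U[\beta] \sim Q^{b}$. It follows that $Q^{j} \sim Q^{j+a-b}$ for all $j \geq b$. Applying this $m$ times gives $U \sim Q^{m+m(a-b)} \sim U^{1+a-b}$.
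\end{proof}

\begin{lem}\label{lem:contraction}
If $U \sim U^{k}$ for some $k \geq 2$, then some non-empty clopen subset of $\Omega$ has a contraction.
\end{lem}

\begin{proof}
Join $k$ copies of $\Tree$ to a new root. The wreath product of $U$ by a cyclic group of order $k$ is a profinite branch group on this tree, and it has $U^{k}$ as an open subgroup. Lemma~\ref{lem:spatial} provides a commensuration from the disjoint union of $k$ copies of $\Omega$ onto~$\Omega$. Its restriction to one copy is a commensuration $f$ of $U$ from $\Omega$ onto a proper subset of~$\Omega$.

The non-empty clopen sets $\delta_{n} = (\Omega \setminus \Omega f)f^{n}$ are pairwise disjoint, so $\mu(\delta_{n}) \to 0$. By Lemma~\ref{lem:exact}, there is $m$ such that $f$ is exact on $\delta_{n}$ for all $n \geq m$. Let $\gamma$ be an orbit of $U[\delta_{m}]$ in~$\delta_{m}$. Then $f^{n}$ is exact on $\gamma$, and $\gamma f^{n}$ is an orbit of $U[\delta_{m+n}]$. By~\eqref{eq:small}, the diameter of $\gamma f^{n}$ tends to~$0$. Take $n$ large, and use the transitivity of $U$ to find $u \in U$ such that $\gamma f^{n}u$ meets~$\gamma$. Then $\gamma f^{n}u$ is contained in $\gamma$ and is small in $\gamma$, so $f^{n}u$ restricts to a contraction of~$\gamma$.
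\end{proof}

\subsection{Blocks and cells}

The contraction just obtained may bear no relation to the tree. The next result repairs this.

\begin{prop}\label{prop:blocks}
Suppose that some non-empty clopen set $\gamma$ has a contraction~$h$. Then there is a finite collection $\mathscr{B}$ of clopen sets with the following property. For every open normal subgroup $V$ of $U$, each block for $V$ of sufficiently small diameter is the image of a member of $\mathscr{B}$ under an exact commensuration.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:shrink}, the decreasing sequence of sets $\gamma h^{n}$ intersects in a single point $\xi$, and $h$ fixes~$\xi$. Let $\mathscr{B}$ be the collection of blocks for $U[\gamma]$ that lie in $\gamma$, contain $\xi$, and do not lie in~$\gamma h$. Each such block contains a point fixed by $U[\gamma h]$ and a point fixed by $U[\gamma \setminus \gamma h]$, so it is invariant under both groups. Their product is open in $U[\gamma]$ and so has finitely many orbits in~$\gamma$. Hence $\mathscr{B}$ is finite.

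Given $V$, choose $m$ such that $U[\gamma h^{m}] \leq V$. Let $\beta$ be a block for~$V$. As $V$ is normal and $U$ is transitive, we may translate $\beta$ by an element of $U$ and assume that $\xi \in \beta$. If $\beta$ has small enough diameter, then $\beta \subseteq \gamma h^{m}$. Let $n \geq m$ be maximal with $\beta \subseteq \gamma h^{n}$. Then $\beta$ is a block for $U[\gamma h^{n}] = U[\gamma]^{h^{n}}$, and therefore $\beta h^{-n} \in \mathscr{B}$.
\end{proof}

\begin{cor}\label{cor:replicate}
If some non-empty clopen set has a contraction, then there is a vertex $v$ satisfying the hypothesis of Proposition~\ref{prop:simple}. Moreover, $U[\Omega_{v}]$ is isomorphic to the rigid stabilizers of vertices on infinitely many levels.
\end{cor}

\begin{proof}
Cylinders are blocks for~$U$. So a single member of $\mathscr{B}$ is mapped by exact commensurations onto cylinders on infinitely many levels. Let $\Omega_{v}$ be one of these, with $v$ not the root. By transitivity, there are infinitely many $j$ such that $\Omega_{v}$ is mapped by exact commensurations onto all cylinders of level~$j$. When such a $j$ is large, the level $j$ cylinders that partition $\Omega_{v}$ are all small in~$\Omega_{v}$.
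\end{proof}

Recall that $R$ is a cell of $U$ if, for some open normal subgroup $V$ of $U$, there are blocks $\beta$ for $V$ of arbitrarily small diameter with $U[\beta] \cong R$.

\begin{lem}\label{lem:cells}
Let $R$ be a cell of $U$.
\begin{enumerate}
\item\label{i:cell-inv} If $U'$ is a profinite branch group with $U' \sim U$, then $R$ is a cell of~$U'$.
\item\label{i:cell-tile} For each non-empty clopen set $\alpha$ there is $j \geq 2$ with $U[\alpha] \sim R^{j}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ and the blocks $\beta$ be as in the definition.

\ref{i:cell-inv}~Lemma~\ref{lem:spatial} gives a commensuration $h \colon \Omega \to \Omega'$. The group $V^{h}$ contains an open normal subgroup $V'$ of $U'$, and the sets $\beta h$ are blocks for~$V'$. As the diameter of $\beta$ tends to $0$, so do $\mu(\beta)$ and the diameter of~$\beta h$. By Lemma~\ref{lem:exact}, we eventually have $U'[\beta h] \cong U[\beta] \cong R$.

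\ref{i:cell-tile}~If $\beta$ has small diameter, it lies in a single $V$-orbit, and its $V$-translates partition that orbit. As $U$ permutes the $V$-orbits transitively, $\Omega$ is partitioned by some of the $U$-translates of~$\beta$. If the diameter is small enough, then $\alpha$ is the union of $j \geq 2$ of these translates. The product of their rigid stabilizers is open in $U[\alpha]$ and isomorphic to~$R^{j}$.
\end{proof}

\section{Distinguishing commensurability in some groups defined by parity conditions}\label{sec:parity}

\subsection{The groups $R(\theta)$ and their properties}

Fix $d \geq 5$ and put $X = \{1,\dots,d\}$. From now on $\Tree$ is the tree of finite words over $X$, with root~$\emptyword$. An automorphism $g$ is specified by an arbitrary choice of \emph{labels} $g_{(v)} \in \Sym{X}$, one at each vertex, through the rule $(vx)^{g} = v^{g}\,x^{g_{(v)}}$. We write $v * g$ for the automorphism that sends $vw$ to $v\,w^{g}$ and fixes all other vertices. We regard $A_{d}$ as the group of automorphisms with an even label at the root and trivial labels elsewhere.

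Let $\sigma(g,v) \in \Field{2}$ be the parity of $g_{(v)}$, and put
\[
\tau(g,v) = \sum_{x \in X} \sigma(g,vx).
\]
For $0 \leq k \leq |v|$, let $v^{(k)}$ be the ancestor of $v$ at distance~$k$. Given a sequence $\theta = (\theta_{k})_{k \geq 0}$ in $\Field{2}$, define $R(\theta)$ to be the set of $g \in \Aut{\Tree}$ such that $\sigma(g,\emptyword) = 0$ and
\begin{equation}\label{eq:parity}
\tau(g,v) = \sum_{k=0}^{|v|} \theta_{k}\, \sigma(g,v^{(k)}) \qquad \text{for every vertex $v$.}
\end{equation}
Like $\sigma$ itself, each side of~\eqref{eq:parity} is a function $c(g,v)$ satisfying the cocycle identity
\begin{equation}\label{eq:cocycle}
c(gg',v) = c(g,v) + c(g',v^{g}).
\end{equation}
Hence $R(\theta)$ is a closed subgroup of $\Aut{\Tree}$. It contains the group $K$ of automorphisms whose labels are all even, which is the infinitely iterated wreath product of copies of~$A_{d}$.

Elements of $R(\theta)$ can be built one level at a time. Once the labels at $v$ and its ancestors have been chosen, Equation~\eqref{eq:parity} merely prescribes the sum of the parities at the children of~$v$, and this can always be achieved by adjusting the label at any one child.

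\begin{lem}\label{lem:branch}
The group $R = R(\theta)$ is a profinite branch group, and $R[\Omega_{v}] = v * R$ for every vertex~$v$.
\end{lem}

\begin{proof}
Let $v \neq \emptyword$ and $g \in \Aut{\Tree}$, and consider~\eqref{eq:parity} for $v * g$. At the parent of $v$ it says that $\sigma(g,\emptyword) = 0$. At a vertex $vw$ it is the equation for $g$ at~$w$. At all other vertices both sides vanish. So $v * g \in R$ if and only if $g \in R$.

An element of $\St_{R}(n+1)$ has trivial labels on all levels up to~$n$. It is therefore of the form $\prod_{|v|=n} v * g_{v}$ with $\sigma(g_{v},\emptyword) = 0$, and its equation at $vw$ is the equation for $g_{v}$ at~$w$. Thus each $g_{v}$ lies in $R$, and $\prod_{|v|=n} R[\Omega_{v}]$ is open. Finally, $R$ is transitive on each level because $K$ is.
\end{proof}

\begin{lem}\label{lem:generation}
The group $R = R(\theta)$ is topologically finitely generated, and its commutator subgroup is dense.
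\end{lem}

\begin{proof}
For $n \geq 1$, call an element of $\St_{R}(n)$ an \emph{$n$-pair} if it has exactly two odd labels on level $n$ and these occur at siblings. We claim that a closed subgroup $H \leq R$ that contains $K$ and an $n$-pair for each $n$ is equal to~$R$. Indeed, $K$ covers $R/\St_{R}(1) \cong A_{d}$. For $n \geq 1$, the factor $\St_{R}(n)/\St_{R}(n+1)$ consists of the labellings of level $n$ that have an even number of odd labels in each family of siblings. The group $K$ supplies all labellings by even permutations, and it is transitive on the pairs of siblings on level~$n$. So $\St_{K}(n)$ and the $K$-conjugates of an $n$-pair together generate this factor. The claim follows.

Choose a $1$-pair $\phi$ whose odd labels on level $1$ are at the vertices $1$ and $2$, and let $a = (1\;2\;3) \in A_{d}$. Then $[\phi,a]$ is a $1$-pair, with odd labels at $1$ and~$3$. Hence $v * [\phi,a]$ is a $(|v|+1)$-pair for each vertex~$v$. Since the commutator subgroup of $K$ is dense in $K$, the claim shows that the same holds for~$R$.

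Now put $b = \prod_{n \geq 0} (1^{n}2) * \phi \in R$. For $v = 1^{n}2$ we have $v * a \in K$ and $[b, v * a] = v * [\phi,a]$, which is an $(n+2)$-pair. By the claim, $K$, $\phi$ and $b$ generate a dense subgroup of~$R$. Finally, $K$ is topologically generated by two elements, by a theorem of Bhattacharjee~\cite{Bha94}.
\end{proof}

\begin{cor}\label{cor:ji}
The open subgroup $U(\theta) = \bigl(\prod_{x \in X} x * R(\theta)\bigr) \rtimes A_{d}$ of $R(\theta)$ is a topologically finitely generated, just infinite, profinite branch group.
\end{cor}

\begin{proof}
The group $U(\theta)$ contains $K$, and the rigid stabilizer in it of each vertex $v \neq \emptyword$ is $v * R(\theta)$. So it is a profinite branch group, and it is topologically finitely generated by Lemma~\ref{lem:generation}. A non-trivial closed normal subgroup $N$ moves some vertex~$v$. By Lemmas~\ref{lem:double} and~\ref{lem:generation}, $N$ contains $v * R(\theta)$. It therefore contains the rigid stabilizers of all vertices on the level of $v$, and so it is open.
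\end{proof}

\subsection{Non-commensurability of the groups $R(\theta)$}

\begin{lem}\label{lem:cylinders}
The blocks for $R(\theta)$ are the cylinders, and $R(\theta)$ is its own unique cell up to isomorphism.
\end{lem}

\begin{proof}
Let $\beta$ be a block for an open subgroup $V$ of $R(\theta)$, and let $u$ be the deepest vertex with $\beta \subseteq \Omega_{u}$. Assume that $u * K \leq V$. This holds if $V = R(\theta)$, and it holds for any given $V$ if $\beta$ has small enough diameter. The set $\beta$ meets at least two of the cylinders $\Omega_{ux}$. So each group $ux * K$ fixes a point of $\beta$ and hence preserves~$\beta$. As $ux * K$ is transitive on $\Omega_{ux}$, the set $\beta$ is a union of at least two of these cylinders. Since $A_{d}$ is primitive on $X$, we conclude that $\beta = \Omega_{u}$. Both assertions follow, the second by Lemma~\ref{lem:branch}.
\end{proof}

\begin{prop}\label{prop:distinct}
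If $R(\theta) \sim R(\theta')$, then $\theta = \theta'$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:cells} and~\ref{lem:cylinders}, the two groups are isomorphic. By Lemma~\ref{lem:spatial}, there is a homeomorphism $h$ of $\Omega$ with $R(\theta)^{h} = R(\theta')$. It maps blocks to blocks, so it permutes the cylinders and is induced by an automorphism of~$\Tree$.

Suppose that $g \in R(\theta)$ fixes a vertex $v$, and hence all ancestors of~$v$. The identity~\eqref{eq:cocycle} gives
\[
\tau(g^{h},v^{h}) = \tau(g,v) \qquad \text{and} \qquad \sigma\bigl(g^{h},(v^{h})^{(k)}\bigr) = \sigma(g,v^{(k)}).
\]
Comparing~\eqref{eq:parity} for $g \in R(\theta)$ at $v$ with~\eqref{eq:parity} for $g^{h} \in R(\theta')$ at $v^{h}$, we obtain
\begin{equation}\label{eq:compare}
\sum_{k=0}^{|v|} (\theta_{k} - \theta'_{k})\, \sigma(g,v^{(k)}) = 0.
\end{equation}
Given $m \geq 0$, take $v = 1^{m+1}$, so that $v^{(m)}$ is the vertex~$1$. Put the label $(2\;3)$ at the vertex $1$, and trivial labels at the vertices $1^{j}$ with $j \neq 1$. Choose the remaining labels level by level, using the label at $w2$ to satisfy~\eqref{eq:parity} at each vertex~$w$. This produces $g \in R(\theta)$ fixing $v$, for which~\eqref{eq:compare} reads $\theta_{m} = \theta'_{m}$.
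\end{proof}

\section{Proofs of Theorems~\ref{thm:count}, \ref{thm:criterion} and~\ref{thm:cells}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix $d \geq 5$ and a sequence~$\theta$. For $x \in X$, let $h_{x} \colon \Omega_{1} \to \Omega_{1x}$ be the map $1\xi \mapsto 1x\xi$. By Lemma~\ref{lem:branch}, $h_{x}$ is an exact commensuration of $R(\theta)$. It is a contraction of $\Omega_{1}$, because $1 * K$ is transitive on~$\Omega_{1}$. We may therefore apply Proposition~\ref{prop:simple}, choosing $u_{i} \in A_{d}$ to map the vertex $1$ to the vertex~$i$. The cones are then the cylinders other than $\Omega$, and we obtain the non-discrete, compactly generated, abstractly simple tdlc group
\[
S(\theta) = \Bigl\langle \Gamma_{d,d},\ \prod_{x \in X} x * R(\theta) \Bigr\rangle .
\]
Since $A_{d} \leq \Gamma_{d,d}$, the group $U(\theta)$ is a compact open subgroup of $S(\theta)$. It has the required properties by Corollary~\ref{cor:ji}. If $S(\theta)$ and $S(\theta')$ are locally isomorphic, then $R(\theta) \sim U(\theta) \sim U(\theta') \sim R(\theta')$, and so $\theta = \theta'$ by Proposition~\ref{prop:distinct}. There are $2^{\aleph_{0}}$ choices for~$\theta$.
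\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
A topologically simple group with a compact open normal subgroup is discrete, so \ref{i:S} implies~\ref{i:env}. If \ref{i:env} holds, then some commensuration of $U$ fails to preserve measure, by Lemma~\ref{lem:envelope}. The same is true if \ref{i:rist} holds, since Lemma~\ref{lem:spatial} then provides a commensuration between cylinders of different measures. In both cases Lemma~\ref{lem:power} yields~\ref{i:power}. Finally, assume~\ref{i:power}. By Lemma~\ref{lem:contraction}, some non-empty clopen set has a contraction. Corollary~\ref{cor:replicate} now gives~\ref{i:rist}, and together with Proposition~\ref{prop:simple} it gives~\ref{i:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Part~\ref{i:inv} is Lemma~\ref{lem:cells}\ref{i:cell-inv}.

For Part~\ref{i:fin}, suppose first that $U$ has a cell. Then two clopen sets of different measures have isomorphic rigid stabilizers. By Lemmas~\ref{lem:spatial} and~\ref{lem:power} and Theorem~\ref{thm:criterion}, $U$ is locally isomorphic to a group in~$\mathscr{S}$. Suppose conversely that $U$ is locally isomorphic to such a group. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:contraction}, some non-empty clopen set has a contraction. Then $U$ has a cell by Corollary~\ref{cor:replicate}. By Proposition~\ref{prop:blocks}, every cell is isomorphic to one of the finitely many groups $U[\beta]$ with $\beta \in \mathscr{B}$.

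For Part~\ref{i:det}, apply Lemma~\ref{lem:cells}\ref{i:cell-tile} to a clopen set $\alpha$ with $U[\alpha] \cong R$. This gives $e \geq 2$ with $R \sim R^{e}$, and hence $R^{j} \sim R^{j+e-1}$ for all $j \geq 1$. If $U'$ is any profinite branch group having $R$ as a cell, then the same lemma, applied to the whole boundary, shows that $U' \sim R^{j}$ for some~$j$. Reducing $j$ modulo $e-1$ completes the proof.
\end{proof}

\end{document}
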